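\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pb}{\bar p}
\newcommand{\tv}{\widetilde v}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\vals}{\mathbf{v}}

\begin{document}

\title{Simultaneous Second-Price Auctions are (almost) One-Third Efficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Bayesian price of anarchy of simultaneous second-price item auctions with subadditive bidders. \citet{FFGL13} proved that it is at most $4$ under both the weak and the strong no-overbidding assumption, and the best lower bounds have been barely above $2$. We show that under weak no-overbidding it is exactly $3$. Under strong no-overbidding we show that it is at most $3.2$ and more than $3.02$, so the two assumptions lead to different answers. Both lower bounds hold already for mixed Nash equilibria of two bidders with complete information.
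\end{abstract}

\section{Introduction}
\label{sec:intro}

A seller with many items can avoid the complexity of a combinatorial auction by selling each item in its own sealed-bid auction. The difficulty then passes to the buyers, who value bundles but must bid item by item, without knowing which items they will win. The welfare lost in this way is measured by the \emph{Bayesian price of anarchy} (BPoA): the largest possible ratio of the expected optimal welfare to the expected welfare of a Bayes-Nash equilibrium.

\citet{FFGL13} proved that this ratio is bounded by a constant when valuations are independent and subadditive. Their bound is $2$ for first-price auctions and $4$ for second-price auctions. The first of these is tight \citep{CKST16}. The second has, to our knowledge, been neither improved nor matched, and it is the subject of this paper.

\paragraph{Overbidding and Efficiency in Second-Price Auctions.}
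A welfare guarantee for second-price auctions requires some restriction on overbidding, and the bound of $4$ was proved for two such restrictions. \emph{Weak} no-overbidding asks that a buyer's winning bids add up, in expectation, to no more than the value of what she wins. \emph{Strong} no-overbidding asks that her bids on every set add up to no more than its value. The known lower bounds are $2.061$ in the weak case \citep{FFGL13} and $2.013$ in the strong case \citep{BR11}. We close the first gap.

\begin{result}[\bf BPoA $=3$ under weak no-overbidding]
For subadditive, weakly no-overbidding bidders, the Bayesian price of anarchy of simultaneous second-price auctions is exactly $3$.
\end{result}

It is natural to conjecture that the answer is $3$ in the strong case as well. We disprove this, and show that it is nevertheless close to the truth.

\begin{result}[\bf $3.02<$ BPoA $\le 3.2$ under strong no-overbidding]
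For subadditive, strongly no-overbidding bidders, the Bayesian price of anarchy of simultaneous second-price auctions is larger than $3.02$ and at most $16/5$.
\end{result}

We do not determine the exact constant in the strong case.

Both upper bounds come from a question about one buyer who faces random prices. \citeauthor{FFGL13} let her bid an independent sample of the prices, truncated so that she does not overbid. This earns half the value of a target set, minus its expected price. We reduce the amount subtracted to $\frac12$ of the expected price in the weak case, and to $\frac35$ of it in the strong case. If overbidding were allowed, the factor $\frac12$ would be immediate, because the buyer pays for an item only when its price is the smaller of two samples. The whole difficulty is to keep this saving while respecting the constraint. In the weak case we combine several ways of dividing the items among two or three independent price samples. In the strong case we raise or lower the sampled bid by a random amount, along a flow chosen so that the losses from truncation telescope.

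\paragraph{Related Works.}
The Bayesian price of anarchy of item bidding was introduced by \citet{CKS08}, who obtained the tight bound $2$ for second-price auctions with XOS valuations. For pure equilibria with complete information, the bound $2$ extends to subadditive valuations \citep{BR11} and, under weak no-overbidding, to all monotone valuations \citep{FKL12}. Such equilibria need not exist \citep{DK17}. \citet{FS23} obtain better guarantees by adding a no-underbidding assumption, and record $4$ as the best bound known without it. \citet{R14} shows that the factor $2$ is a barrier for approximate equilibria of all simple auctions with subadditive bidders. For first-price and all-pay auctions, \citet{KST26} give guarantees for subadditive bidders with budgets. See \citet{RST17} for a survey.

Our proofs build on several earlier ideas. Bidding a sample of the prices, and then exchanging the two samples, is due to \citet{FFGL13}. Removing overbidding by giving up an overpriced set goes back to \citet{BR11}. Deviations that scale a bid by a carefully distributed random amount are familiar from \citet{ST13}. In our lower bounds each of two bidders blocks the items that the other should get, as in the examples of \citet{CKS08}, \citet{BR11} and \citet{FFGL13}. Valuations with values between $1$ and $2$, and valuations defined by set cover, are standard subadditive examples \citep{Feige09,BR11}.

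\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:bidding} treats the problem of a single buyer. Section~\ref{sec:poa} derives the upper bounds and gives the tight example for weak no-overbidding. Appendix~\ref{app:scalar} proves a one-dimensional inequality used for the bound $16/5$, and Appendix~\ref{app:lower} proves the lower bound for strong no-overbidding.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Auctions and Equilibria}

There are $n$ bidders and $m$ items. The valuation $v_i:2^{[m]}\to\R_+$ of bidder $i$ is private. The valuations are drawn independently from commonly known distributions, and the expected optimal welfare is finite. We write $(\opt_1^\vals,\dots,\opt_n^\vals)$ for an optimal allocation under the profile $\vals$. For a vector $b$ and a set $S$ we write $b(S)=\sum_{j\in S}b_j$. We use $\wedge$ and $\vee$ for coordinatewise minimum and maximum, and $x_+=x\vee0$.

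Each bidder submits a nonnegative bid on every item. An item goes to a highest bidder, who pays the highest competing bid, and utilities are quasi-linear. Our upper bounds hold for every tie-breaking rule. In the lower bounds, ties go to bidder~$1$.

A strategy maps each valuation to a distribution over bids. Given the strategies of the others, a bidder faces a random vector $p$ of \emph{prices}, where $p_j$ is the highest competing bid on item $j$. By independence, the distribution of $p$ does not depend on her own valuation. We write $\pb=\E[p]$.

\subsection{Subadditive Valuations}

All valuations are monotone, satisfy $v(\emptyset)=0$, and are \emph{subadditive}: $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. A vector $b$ is \emph{dominated} by $v$ if $b(S)\le v(S)$ for all $S$.

\subsection{Overbidding}

We use the definitions of \citet{FFGL13}.

\begin{definition}
A bid $b$ is \emph{strongly no-overbidding} if it is dominated by the bidder's valuation $v$. It is \emph{weakly no-overbidding}, given the strategies of the others, if the random set $W$ that it wins satisfies $\E[b(W)]\le\E[v(W)]$.
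\end{definition}

Under either assumption, a \emph{Bayes-Nash equilibrium} (BNE) is a strategy profile in which every type of every bidder uses only permitted bids, and cannot gain by switching to another permitted bid. As in \citet{BR11} and \citet{FFGL13}, the assumption thus restricts deviations as well as equilibrium play. So although every strongly no-overbidding bid is weakly no-overbidding, a bound for one assumption does not imply a bound for the other.

One could also impose the weak condition only on average over the bidder's own randomization. Our proof that the BPoA equals $3$ covers this variant too.

\section{Bidding Without Overbidding Under Uncertain Prices}
\label{sec:bidding}

Throughout this section we fix a subadditive valuation $v$, a distribution of prices $p$, and a target set $O$ with $\pb(O)<\infty$. The prices of different items may be correlated. We write $p'$ for an independent copy of $p$, $F_j$ for the distribution function of $p_j$, and $G_j=1-F_j$.

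\subsection{Weakly No-Overbidding Strategies}

\begin{lemma}[\bf Weak no-overbidding against price distributions]
\label{lem:weak}
The supremum $u^*$ of the expected utilities of weakly no-overbidding bids satisfies
\[
u^*\ \ge\ \tfrac12v(O)-\tfrac12\pb(O).
\]
\end{lemma}

\begin{proof}
Suppose not. Since $u^*\ge0$, we may rescale so that $u^*\le1$ and $v(O)-\pb(O)>2$. Put $\tv(S)=v(S)-\pb(S)$, let $M$ maximize $\tv$ over the subsets of $O$, and let $\Delta=\tv(M)>2$. The function $\tv$ is subadditive on disjoint sets, so
\begin{equation}
\label{eq:range}
0\le\Delta-\tv(M\setminus S)\le\tv(S)\le\Delta\qquad\text{for all }S\subseteq M.
\end{equation}
From now on all vectors and sums are indexed by $M$, and the buyer bids zero elsewhere.

\medskip\noindent\emph{Step 1: a bound that holds for every bid.}
It is convenient to let a bid $b$ come with a set $J\subseteq M$ of items on which it wins ties. Define
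\begin{gather*}
W(b,p)=\{j: b_j>p_j\}\cup\{j\in J: b_j=p_j\},\\
u(b)=\E\bigl[v(W(b,p))-p(W(b,p))\bigr],\qquad s(b)=\sum_j\E[(b_j-p_j)_+]=\sum_j\int_0^{b_j}F_j .
\end{gather*}
These are deterministic functions of the bid; when we evaluate them at a random bid, the prices inside the definition are fresh. We claim that for all $b$ and $J$,
\begin{equation}
\label{eq:star}
u(b)\le\max\{1,s(b)\}.
\end{equation}
In the actual auction, if $b$ wins the random set $W$, then its expected utility minus $s(b)$ equals $\E[v(W)-b(W)]$. So either $b$ is weakly no-overbidding and earns at most $1$, or it earns less than $s(b)$. Apply this to the bid that is $b_j+\delta$ on $J$ and $(b_j-\delta)_+$ on $M\setminus J$. For each $p$ and all small enough $\delta>0$, this bid wins $W(b,p)$ and otherwise only items of price zero. Letting $\delta\to0$ gives \eqref{eq:star}, by Fatou's lemma and the continuity of $s$.

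Let $\gamma=s(\pb)$. By \eqref{eq:range} the bid $\pb$ is dominated by $v$. It is therefore weakly no-overbidding, and its expected utility is at least $s(\pb)$. Hence $\gamma\le1$. Define also
\[
X(b)=\sum_j(b_j-\pb_j)_+,\qquad Y(b)=\sum_j\int_{\pb_j}^{b_j\vee\pb_j}F_j,\qquad d=\E[s(p)]=\sum_j\int_0^\infty F_jG_j .
\]
Since $p-\pb$ has mean zero, we have $\E[X(p)]=\sum_j\int_{\pb_j}^\infty G_j=\gamma$. Jensen's inequality, the definitions and \eqref{eq:star} give
\begin{equation}
\label{eq:XY}
X(b)\le s(b)\le\gamma+Y(b),\qquad u(b)\le1+Y(b).
\end{equation}

\medskip\noindent\emph{Step 2: a second bound for large bids.}
We show that
\begin{equation}
\label{eq:large}
u(b)\le2+\gamma+X(b)-s(b).
\end{equation}
Split $W=W(b,p)$ into $A=\{j\in W:p_j\le p'_j\}$ and $C=W\setminus A$. The set $A$ is won against $p$ by the bid $b\wedge p'$, with tie set $J\cup\{j:p'_j<b_j\}$. The set $C$ is won against $p'$ by the bid $z=p\,\one_W$, with empty tie set. Each of these bids is independent of the prices it faces. By subadditivity,
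\[
v(W)-p(W)\le[v(A)-p(A)]+[v(C)-p'(C)]-\sum_j(z_j-p'_j)_+ .
\]
Taking expectations and using \eqref{eq:star} and \eqref{eq:XY},
\[
u(b)\le\E[u(b\wedge p')]+\E[u(z)-s(z)]\le2+\E[Y(b\wedge p')].
\]
Finally, $\E[Y(b\wedge p')]\le\sum_j\int_{\pb_j}^{b_j\vee\pb_j}G_j=X(b)-Y(b)\le X(b)+\gamma-s(b)$, which proves \eqref{eq:large}.

\medskip\noindent\emph{Step 3: dividing the items among two or three samples.}
Draw independent price vectors $p^1,\dots,p^k$, and assign each item to the sample in which it is cheapest, breaking ties by index. The part assigned to sample $i$ is won against $p^i$ by the bid $b^i=\bigwedge_{l\ne i}p^l$, with a tie set that does not depend on $p^i$. Subadditivity gives
\begin{equation}
\label{eq:k}
\Delta\le\sum_{i=1}^k\E[u(b^i)]-\sum_j\int_0^\infty(G_j-G_j^k).
\end{equation}

Take $k=3$. By \eqref{eq:XY}, $\E[u(b^i)]\le1+\sum_j\int_{\pb_j}^\infty F_jG_j^2$. When $F+G=1$ we have
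\[
G-G^3=(3FG-F)+F^3,\qquad G-G^3-3FG^2=(3FG-2G)+2G^3 .
\]
Using the first identity below $\pb_j$ and the second above it, we get $\Delta\le3-3(d-\gamma)$. Hence $d-\gamma<\frac13$.

Now take $k=2$. Then \eqref{eq:k} gives $\E[2u(p)-s(p)-2]>0$, where the bid $p$ is given its best tie set. Call $p$ \emph{light} if $s(p)\le1$ and \emph{heavy} otherwise, and put
\[
\eta=\Pr[p\text{ heavy}],\qquad\mu=\E\bigl[X(p)\one_{p\text{ light}}\bigr],\qquad\theta=\E\bigl[(s(p)-X(p))\one_{p\text{ heavy}}\bigr].
\]
Note that $\theta\le d-\gamma<\frac13$. For light $p$, \eqref{eq:star} gives $2u-s-2\le-s\le-X$. For heavy $p$, \eqref{eq:star} and \eqref{eq:large} bound $2u-s-2$ by $X+(s-X)-2$ and by $2+2\gamma-X-3(s-X)$, respectively. Taking expectations with each of these two bounds yields
\begin{equation}
\label{eq:ab}
2\mu+2\eta<\gamma+\theta,\qquad\gamma+3\theta<(2+2\gamma)\eta .
\end{equation}
Add three times the first inequality to the second. Separately, use $\theta<\frac13$ in the first. We obtain
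\begin{equation}
\label{eq:two}
3\mu<\gamma-(2-\gamma)\eta,\qquad2\mu+2\eta-\gamma<\tfrac13 .
\end{equation}
In particular $0\le\eta<\gamma$.

\medskip\noindent\emph{Step 4: an uneven division.}
We next bound $\mu$ from below. Let $x=p-\pb$ and $x'=p'-\pb$. For any bid $b$ and $W=W(b,p)$ we have $\E[\tv(W)]=u(b)+\E[x(W)]$ and $s(b)+\E[x(W)]=\E[(b-\pb)(W)]\le X(b)$. So \eqref{eq:star} gives
\begin{equation}
\label{eq:centered}
\E[\tv(W)]\le\max\{1+\E[x(W)],\ X(b)\}.
\end{equation}
Here $\E[x(W)]\le0$, because $j\in W$ is a lower-tail event for the centered variable $x_j$.

Fix $t\in(0,1]$, and partition $M$ into
\[
A=\{j:x_j\le t(x'_j)_+\},\qquad C=\{j:x_j>0\text{ and }x'_j<x_j/t\}.
\]
The set $A$ is won against $p$ by the bid $\pb+tx'_+$ with tie set $M$. Moreover
\[
\E[x(A)\mid p']=-\gamma+\sum_j\E\bigl[x_j\one_{0<x_j\le tx'_j}\mid p'\bigr]\le-\gamma+tX(p').
\]
As $\gamma\le1$, \eqref{eq:centered} gives $\E[\tv(A)]\le1-\gamma+t\gamma$. The set $C$ is won against $p'$, with empty tie set, by the bid that equals $\pb_j+x_j/t$ where $x_j>0$ and is zero elsewhere. By \eqref{eq:range} and \eqref{eq:centered},
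\[
\E[\tv(C)\mid p]\le\min\bigl\{\Delta,\max\{1,X(p)/t\}\bigr\}\le\Delta-1+c\bigl(X(p)/t\bigr),
\]
where $c(a)=\min\{1,(a-1)_+\}$ and we used $\Delta\ge2$. Since $\Delta\le\tv(A)+\tv(C)$, it follows that $\gamma(1-t)\le\E[c(X(p)/t)]$, and hence
\[
\bigl(\gamma(1-t)-\eta\bigr)_+\le\E\bigl[c(X(p)/t)\one_{p\text{ light}}\bigr].
\]
Integrate over $t\in(0,1]$. Since $\int_0^\infty c(a/t)\,dt=a\ln2\le0.7a$ for $a\ge0$, we get
\begin{equation}
\label{eq:mu}
\mu\ge\frac57\cdot\frac{(\gamma-\eta)^2}{\gamma}.
\end{equation}

\medskip\noindent\emph{Step 5: the contradiction.}
Let $r=1-\eta/\gamma\in(0,1]$ and $q=1-2r+\frac{10}7r^2$. Substituting \eqref{eq:mu} into \eqref{eq:two} gives
\[
(1-\gamma)(1-r)<r-\tfrac{15}7r^2,\qquad\gamma q<\tfrac13 .
\]
The first inequality forces $r<\frac7{15}$, so $q\le1-r$. Therefore $q=\gamma q+(1-\gamma)q<\frac13+r-\frac{15}7r^2$, that is, $\frac{25}7r^2-3r+\frac23<0$. This is impossible, since the discriminant $9-\frac{200}{21}$ is negative.
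\end{proof}

\subsection{Strongly No-Overbidding Strategies}
\label{sec:strong}

We begin with a single item. Call a random price $p$ \emph{smooth} if it has a bounded density and a finite mean, and is bounded away from zero. For $y>0$ let
\[
\pi(y)=\E[p\,\one_{p<y}],\qquad U(y)=y-\pi(y).
\]
Thus $\pi(y)$ is the expected payment of the bid $y$, and $U(y)$ is the part of the bid that is not paid. The function $U$ is locally Lipschitz and $0<U(y)\le y$. So the equation $dy/d\tau=U(y)$ defines a flow $(\psi^\tau)_{\tau\in\R}$ of increasing bijections of $(0,\infty)$, with $\psi^{-\tau}$ the inverse of $\psi^\tau$. Put
\begin{equation}
\label{eq:rho}
\rho(t)=\int_{-\infty}^0e^\tau\,\pi(\psi^\tau(t))\,d\tau .
\end{equation}
This is the expected payment of the bid $t$ after it has been lowered along the flow for an exponential time. The following estimate is proved in Appendix~\ref{app:scalar}.

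\begin{lemma}[\bf Payments of lowered bids]
\label{lem:scalar}
Every smooth price $p$ satisfies $\E[\rho(p)]\le\frac15\E[p]$.
\end{lemma}

\begin{lemma}[\bf Strong no-overbidding against price distributions]
\label{lem:strong}
The supremum $u^*$ of the expected utilities of bids dominated by $v$ satisfies
\[
u^*\ \ge\ \tfrac12v(O)-\tfrac35\pb(O).
\]
\end{lemma}

\begin{proof}
All vectors are indexed by $O$, and the buyer bids zero elsewhere. We may assume that every $p_j$ is smooth. To see this, let $\xi$ have independent coordinates uniform on $[\delta,2\delta]$, independent of $p$. If $b$ is dominated by $v$, so is $(b-\xi)_+$. Almost surely, this bid wins the items with $b_j>p_j+\xi_j$, and otherwise only items of price zero. So it does at least as well against $p$ as $b$ does on $O$ against the smooth prices $p+\xi$. It therefore suffices to treat $p+\xi$ and let $\delta\to0$.

Let $\pi_j,U_j,\psi_j^\tau,\rho_j$ be the functions above for item $j$. We apply them to vectors coordinatewise. For example, $\pi(y)(S)=\sum_{j\in S}\pi_j(y_j)$.

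\medskip\noindent\emph{A random bid.}
Draw $p'$ and, independently, a time $\tau$ with density $\frac12e^{-|\tau|}$. Let $y^\tau=\psi^\tau(p')$, and write $W(y,p)=\{j:y_j>p_j\}$. The sets $W(\psi^\tau(p'),p)$ and $W(\psi^{-\tau}(p),p')$ have the same distribution, and almost surely they partition $O$. By subadditivity,
\begin{equation}
\label{eq:half}
\E[v(W(y^\tau,p))]\ge\tfrac12v(O).
\end{equation}

\medskip\noindent\emph{Truncation.}
For a vector $y$ let
\[
g(y)=\min_{T\subseteq O}\{v(T)+y(O\setminus T)\}.
\]
Let $T$ be the first minimizer in some fixed order, and let $R=O\setminus T$. For $S\subseteq R$, comparing $T$ with $T\cup S$ gives $y(S)\le v(T\cup S)-v(T)\le v(S)$. So the bid $y\one_R$ is dominated by $v$. It wins $W(y,p)\setminus T$, and hence its expected utility is at least
\begin{equation}
\label{eq:loss}
\E_p[v(W(y,p))]-\ell(y),\qquad\text{where }\ \ell(y)=v(T)+\pi(y)(R).
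\end{equation}

\medskip\noindent\emph{The expected loss.}
Fix $p'$ and put $h(\tau)=g(y^\tau)$. This function takes values in $[0,v(O)]$ and is a minimum of finitely many continuously differentiable functions. It is locally Lipschitz, and wherever it is differentiable its derivative is that of any minimizing function. So $h'(\tau)=U(y^\tau)(R)$ for almost every $\tau$, where $T$ and $R$ now belong to $y^\tau$. Hence $\ell(y^\tau)=h(\tau)-h'(\tau)$ almost everywhere, and
\begin{equation}
\label{eq:up}
\int_0^\infty e^{-\tau}\ell(y^\tau)\,d\tau=h(0).
\end{equation}
For negative times consider $f(\tau)=y^\tau(O)-h(\tau)=y^\tau(T)-v(T)$. We have $f\ge0$, and $f'=U(y^\tau)(T)\ge0$ almost everywhere. Thus
\[
\ell(y^\tau)=\pi(y^\tau)(O)+f'(\tau)-f(\tau)\le\pi(y^\tau)(O)+f'(\tau).
\]
Since $\int_{-\infty}^0e^\tau f'\le\int_{-\infty}^0f'\le f(0)=p'(O)-h(0)$, we get
\begin{equation}
\label{eq:down}
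\int_{-\infty}^0e^\tau\ell(y^\tau)\,d\tau\le\sum_j\rho_j(p'_j)+p'(O)-h(0).
\end{equation}
The term $h(0)$ cancels when we average \eqref{eq:up} and \eqref{eq:down}. Taking the expectation over $p'$ and applying Lemma~\ref{lem:scalar} gives $\E[\ell(y^\tau)]\le\frac12(1+\frac15)\pb(O)$. Together with \eqref{eq:half} and \eqref{eq:loss}, this proves the lemma.
\end{proof}

\section{Price of Anarchy Under Weak and Strong No-Overbidding}
\label{sec:poa}

The passage from one buyer to equilibria follows \citet{FFGL13}.

\begin{theorem}
\label{thm:upper}
With independent subadditive valuations, the Bayesian price of anarchy of simultaneous second-price auctions is at most $3$ under weak no-overbidding, and at most $16/5$ under strong no-overbidding.
\end{theorem}

\begin{proof}
Let $\beta=\frac12$ in the weak case and $\beta=\frac35$ in the strong case. Fix a BNE with expected welfare $\sw$, and let $q_j$ be the expected highest bid on item $j$. Under either assumption each bidder's expected winning bids are at most her expected value, so $q([m])\le\sw$.

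Let $u_i(v_i)$ be the expected equilibrium utility of bidder $i$ with valuation $v_i$. Whatever $v_i$ is, the prices she faces have mean at most $q$. She cannot gain by any permitted bid, so Lemma~\ref{lem:weak} or Lemma~\ref{lem:strong} gives $u_i(v_i)\ge\frac12v_i(O)-\beta q(O)$ for every set $O$. For each profile $\vals$, take $O=\opt_i^\vals$ and sum over $i$. These sets are disjoint, so taking expectations yields
\[
\sw\ \ge\ \sum_i\E[u_i(v_i)]\ \ge\ \frac12\E\Bigl[\sum_iv_i(\opt_i^\vals)\Bigr]-\beta\,\sw .
\]
The ratio is therefore at most $2(1+\beta)$.
\end{proof}

The first bound is tight. In the next example a single cheap random bid prevents a buyer from doubling her value, because she would have to overbid in order to guard against it.

\begin{example}[\textbf{The price of anarchy is at least $3$ under weak no-overbidding}]
\label{ex:weak}
Let $k\ge2$ and $h=1/k$. The items form two disjoint sets $A$ and $B$, with $|A|=k+2$ and $|B|=k(k+1)$. There are two bidders, with commonly known valuations. For nonempty $S$,
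\[
v_1(S)=\begin{cases}2&\text{if }S\supseteq B,\\1+2h&\text{if }S\supseteq A\text{ and }S\not\supseteq B,\\1&\text{otherwise,}\end{cases}
\qquad\quad v_2(S)=h|S\cap A|+h\one_{S\cap B\ne\emptyset}.
\]
Both valuations are monotone. The second is submodular, and the first is subadditive because its nonzero values lie in $[1,2]$.

Bidder $1$ bids $h$ on every item of $A$ and zero on $B$. Bidder $2$ bids $h$ on one uniformly random item of $A$ and one uniformly random item of $B$, and zero elsewhere. Since ties go to bidder $1$, bidder $2$ wins only her chosen item of $B$. For each bidder the winning bids add up to exactly the value obtained, so both are weakly no-overbidding. Bidder $2$ has utility $h$, and cannot do better because each item of $A$ would cost her its full value. Bidder $1$ has utility $1+h$.

Suppose that bidder $1$ deviates, and bids at least $h$ on a fraction $\alpha$ of $A$ and a fraction $\beta$ of $B$. Her expected value is at most $1+2h\alpha+\beta$, and her expected payment is $h(\alpha+\beta)$. She always wins the items on which she bids at least $h$, so her winning bids add up to at least $(1+2h)\alpha+(k+1)\beta$. Weak no-overbidding therefore requires $\alpha+k\beta\le1$. Her expected utility is then at most $1+h\alpha+\beta=1+h(\alpha+k\beta)\le1+h$. These inequalities are linear in $(\alpha,\beta)$, so they also apply to random deviations that satisfy the constraint only on average.

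The profile is thus an equilibrium, with welfare $1+3h$. Giving $B$ to bidder $1$ and $A$ to bidder $2$ yields $3+2h$. The ratio tends to $3$ as $k\to\infty$.
\end{example}

Theorem~\ref{thm:upper} and Example~\ref{ex:weak} prove Result~1. The following theorem, proved in Appendix~\ref{app:lower}, completes Result~2. In particular, it shows that the constant $\frac35$ in Lemma~\ref{lem:strong} cannot be replaced by~$\frac12$.

\begin{theorem}
\label{thm:lower}
Under strong no-overbidding, there is a complete-information instance with two subadditive bidders and a mixed Nash equilibrium whose welfare is less than $1/3.02$ of the optimum.
\end{theorem}

\begin{thebibliography}{99}

\bibitem[Bhawalkar and Roughgarden, 2011]{BR11}
Bhawalkar, K. and Roughgarden, T. (2011).
Welfare guarantees for combinatorial auctions with item bidding.
In {\em SODA}, pages 700--709.

\bibitem[Christodoulou et~al., 2008]{CKS08}
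Christodoulou, G., Kov\'acs, A., and Schapira, M. (2008).
Bayesian combinatorial auctions.
In {\em ICALP}, pages 820--832.

\bibitem[Christodoulou et~al., 2016]{CKST16}
Christodoulou, G., Kov\'acs, A., Sgouritsa, A., and Tang, B. (2016).
Tight bounds for the price of anarchy of simultaneous first-price auctions.
{\em ACM Transactions on Economics and Computation}, 4(2). arXiv:1312.2371.

\bibitem[D\"utting and Kesselheim, 2017]{DK17}
D\"utting, P. and Kesselheim, T. (2017).
Best-response dynamics in combinatorial auctions with item bidding.
In {\em SODA}. arXiv:1607.04149.

\bibitem[Feige, 2009]{Feige09}
Feige, U. (2009).
On maximizing welfare when utility functions are subadditive.
{\em SIAM Journal on Computing}, 39(1):122--142.

\bibitem[Feldman et~al., 2013]{FFGL13}
Feldman, M., Fu, H., Gravin, N., and Lucier, B. (2013).
Simultaneous auctions are (almost) efficient.
In {\em STOC}, pages 201--210. arXiv:1209.4703.

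\bibitem[Feldman and Shabtai, 2023]{FS23}
Feldman, M. and Shabtai, G. (2023).
Simultaneous 2nd price item auctions with no-underbidding.
{\em Games and Economic Behavior}, 140:316--340.

\bibitem[Fu et~al., 2012]{FKL12}
Fu, H., Kleinberg, R., and Lavi, R. (2012).
Conditional equilibrium outcomes via ascending price processes with applications to combinatorial auctions with item bidding.
In {\em EC}, page 586.

\bibitem[Kroll et~al., 2026]{KST26}
Kroll, T., Sch\"afer, G., and Tsikiridis, A. (2026).
Tight liquid welfare guarantees for auctions with budgets.
arXiv:2609.39532.

\bibitem[Roughgarden, 2014]{R14}
Roughgarden, T. (2014).
Barriers to near-optimal equilibria.
In {\em FOCS}.

\bibitem[Roughgarden et~al., 2017]{RST17}
Roughgarden, T., Syrgkanis, V., and Tardos, \'E. (2017).
The price of anarchy in auctions.
{\em Journal of Artificial Intelligence Research}, 59:59--101.

\bibitem[Syrgkanis and Tardos, 2013]{ST13}
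Syrgkanis, V. and Tardos, \'E. (2013).
Composable and efficient mechanisms.
In {\em STOC}, pages 211--220.

\end{thebibliography}

\appendix

\section{A Proof of Lemma~\ref{lem:scalar}}
\label{app:scalar}

Let $F$ be the distribution function of $p$, let $G=1-F$, and let $s(t)=\int_0^tF$. Then $U(t)=tG(t)+s(t)$. By \eqref{eq:rho}, $\rho$ vanishes near zero and $0\le\rho\le\pi$. Differentiating the identity $\rho(\psi^a(t))=e^{-a}\int_{-\infty}^ae^\tau\pi(\psi^\tau(t))\,d\tau$ in $a$ gives
\[
U\rho'=\pi-\rho .
\]
In particular $\rho'\ge0$, so $\E[\rho(p)]=\int_0^\infty G\rho'$. It therefore suffices to show that $\int_0^TG\,(\rho'-\frac15)\le0$ for every $T$.

Since $U'\le1$ almost everywhere, we have $(\rho U)'\le\pi\le tF\le(ts)'$ almost everywhere. Hence $\rho U\le ts$. Put $\lambda=\frac65$, and define the following functions of $t$:
\[
\sigma=\frac st,\qquad\varepsilon=\frac\rho t,\qquad u=\frac Ut=G+\sigma,\qquad y=1-\varepsilon-\lambda\sigma,\qquad w=y-\lambda G .
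\]
They satisfy $0<u\le1$, $y\le1$ and $\varepsilon u\le\sigma$. Direct calculation gives
\[
\rho'=\frac{1-\varepsilon}u-1=\frac15+\frac wu,\qquad ty'=-w-\frac25-\frac wu .
\]
We use the potential $t\varphi(y(t))$, where
\[
\varphi(y)=\max\{\,0.1y_+^2+0.09y_+^3,\ \ 0.6y-0.4\,\}.
\]
The potential is nonnegative and locally Lipschitz, and tends to zero as $t\to0$. Write $\varphi'$ for the derivative of a branch that attains the maximum. For almost every $t$,
\[
G\Bigl(\rho'-\frac15\Bigr)+\frac d{dt}\bigl(t\varphi(y)\bigr)=Q-\Bigl(\frac25\varphi'-\varphi\Bigr),\qquad\text{where }\ Q=w\Bigl(\frac{G-\varphi'}u-\varphi'\Bigr).
\]
The lemma follows by integration once we show that
\begin{equation}
\label{eq:goal}
Q\le\tfrac25\varphi'-\varphi .
\end{equation}
If $y\le0$, then $\varphi=\varphi'=0$ and $w\le0$, so \eqref{eq:goal} holds. For $y>0$ we check the two branches separately. We will use the following consequence of $u\le1$:
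\begin{equation}
\label{eq:neg}
w\le0\ \text{ and }\ G\ge\varphi'\quad\Longrightarrow\quad Q\le(\lambda G-y)(2\varphi'-G).
\end{equation}

\paragraph{The linear branch.}
This branch attains the maximum only if $y\ge0.72$: it is negative for $y<\frac23$, and on $[\frac23,0.72]$ it is at most $0.032<0.1y^2$. Here $\varphi'=0.6$, and the right side of \eqref{eq:goal} is $0.64-0.6y>0$.

If $w>0$ then $Q\le0$, because $G\le u\le1$ gives $(G-0.6)/u\le0.4$. If $w\le0$ then $G\ge y/\lambda\ge0.6$. By \eqref{eq:neg} and $y\le1$,
\[
Q-(0.64-0.6y)\le y(G-0.6)+1.2G(1.2-G)-0.64\le-(1-G)(1.24-1.2G)\le0 .
\]

\paragraph{The cubic branch.}
The cubic minus the linear function is convex, and it is negative at $0.94$ and at $1$. So on this branch $0<y<0.94$. Write
\[
\varphi'=\nu y,\quad\nu=0.2+0.27y\le0.454,\qquad\tfrac25\varphi'-\varphi=yR,\quad R=0.08+0.008y-0.09y^2\ge0.007 .
\]
If $w\le0$ then $G\ge y/\lambda\ge\varphi'$, so \eqref{eq:neg} applies. Maximizing its right side over $G\ge y/\lambda$ gives
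\[
Q\le\frac{(2\lambda\nu-1)_+^2}{4\lambda}\,y^2\le0.002\,y^2\le yR .
\]

Now let $w>0$. We may assume that $G>\varphi'$, since otherwise $Q\le0$. Put $\theta=G/u\le1$ and $z=\sqrt y$. From $\varepsilon u\le\sigma$ we get $\theta\le1-\varepsilon=y+\lambda\sigma$. As $\sigma\theta=G(1-\theta)$ and $\lambda G<y$, it follows that $\theta^2\le y\theta+\lambda G(1-\theta)\le y$. So $\theta\le z$, and the inequality of arithmetic and geometric means gives
\begin{align*}
Q&\le(y-\lambda G)\Bigl(z\Bigl(1-\frac{\varphi'}G\Bigr)-\varphi'\Bigr)
=y(z-\varphi')+\lambda z\varphi'-\lambda G(z-\varphi')-\frac{yz\varphi'}G\\
&\le yz\bigl(\sqrt{1-\nu z}-\sqrt{\lambda\nu}\bigr)^2 .
\end{align*}
The last difference is nonnegative, as $\nu(z+\lambda)\le0.454\cdot2.2<1$. We bound its two terms by
\[
\sqrt{1-\nu z}\le1-0.1z-0.135z^3\le1-0.232y,\qquad\sqrt{\lambda\nu}=\sqrt{0.24+0.324y}\ge0.489+0.261y .
\]
The first bound uses $2\sqrt{0.1\cdot0.135}>0.232$. The second holds at $y=0$ and $y=1$, and hence on $[0,1]$ by concavity. Since $z\le y+\frac14$, we conclude that
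\begin{align*}
R-Q/y&\ge R-(y+\tfrac14)(0.511-0.493y)^2\\
&\ge0.0147-0.128y+0.353y^2-0.244y^3\\
&=(y-\tfrac14)^2(0.231-0.244y)+0.00275y+0.0002625 .
\end{align*}
This is positive for $0<y<0.94$, which proves \eqref{eq:goal}.\qed

\section{A Lower Bound for Strong No-Overbidding}
\label{app:lower}

We first construct a hard instance for a single buyer, and then turn it into an equilibrium. Throughout this appendix,
\[
K=10^5,\qquad\delta=\frac1K,\qquad a=\frac{137}{300}+3\delta,\qquad V=2a+0.466 .
\]
These constants satisfy $V<2$ and $V/(a+3\delta)>3.02$.

\begin{lemma}[\bf A hard price distribution]
\label{lem:hard}
There are a subadditive valuation $v$ on a finite set $M$ with $v(M)=V$, and strictly positive price vectors $p^1,\dots,p^N$ with $p^\omega(M)\le a$, such that the following holds. Against $p^\omega$ with $\omega$ uniform in $[N]$, every bid dominated by $v$ has expected utility at most $a+\delta$, whether it wins all ties or loses all ties.
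\end{lemma}

\begin{proof}
\emph{Items and prices.}
Let $\Lambda=\{1,\dots,6K\}$ be a set of labels, and let $\alpha=0.24$. A label $k\le5K$ is \emph{ordinary} and has level $r(k)=k/(5K)$. The other $K$ labels are \emph{special} and have level $r(k)=\alpha$, which is also the level of an ordinary label. For a uniform label, $\E[r]=\frac{137}{300}+\frac\delta{12}$.

Let $N$ be large, and let $M=\Lambda^N\cup\{z_1,\dots,z_N\}$. In \emph{scenario} $\omega\in[N]$, an item $x\in\Lambda^N$ has price $r(x_\omega)/|\Lambda|^N$. The item $z_\omega$ has price $\delta$, and every other $z_{\omega'}$ has price $\delta/N$. Thus $p^\omega(M)\le a$. Put
\[
T_\omega=\{x\in\Lambda^N:x_\omega\text{ is ordinary}\},\qquad W(b,\omega)=\{j\in M:b_j\ge p^\omega_j\},\qquad c=\tfrac5{12}-2\delta .
\]
Probabilities below refer to a uniform item $x\in\Lambda^N$. For a bid $b$ we write $\hat b(x)=|\Lambda|^Nb_x$.

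\medskip\noindent\emph{Typical scenarios.}
Call a bid $b$ \emph{modest} if $b(M)\le2$ and $b(T_\omega)\le c$ for all $\omega$. Call $\omega$ \emph{typical} for $b$ if $b_{z_\omega}<\delta$ and
\begin{equation}
\label{eq:typical}
\Bigl|\Pr[\hat b\ge l\mid x_\omega=k,\ x_{\omega'}=k']-\Pr[\hat b\ge l\mid x_{\omega'}=k']\Bigr|\le\delta
\end{equation}
for all $\omega'\ne\omega$, all labels $k,k'$, and each of the $5K$ levels $l$.

We claim that the number of atypical scenarios of a modest bid is bounded independently of $N$. At most $2/\delta$ scenarios have $b_{z_\omega}\ge\delta$. Next fix $l$, and let $\one_{\hat b\ge l}=\sum_{I\subseteq[N]}f_I$ be the orthogonal (Hoeffding) decomposition on the product space $\Lambda^N$, so that $\sum_I\|f_I\|_2^2\le1$. The difference in \eqref{eq:typical} is the value of $f_{\{\omega\}}+f_{\{\omega,\omega'\}}$ at $(k,k')$. A violation therefore implies $\|f_{\{\omega\}}\|_2^2+\|f_{\{\omega,\omega'\}}\|_2^2>\delta^2/|\Lambda|^2$. Each component is charged by at most two scenarios $\omega$, so at most $2|\Lambda|^2/\delta^2$ scenarios violate \eqref{eq:typical} at level $l$. This proves the claim. We fix $N$ so large that, for every modest bid, at most a $\delta/2$ fraction of the scenarios are atypical.

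\medskip\noindent\emph{The valuation.}
Give each set $T_\omega$ the cost $c$. For each modest $b$ and each $\omega$ typical for $b$, call $W(b,\omega)$ a \emph{winning set} and give it the cost $a+p^\omega(W(b,\omega))$. We call the second term its \emph{payment}. Let $v(S)$ be the minimum of $V$ and the least cost of covering $S$ by such sets. Then $v$ is monotone and subadditive, and $v(\emptyset)=0$.

Every bid dominated by $v$ is modest. If it wins ties, its utility is at most $a$ in typical scenarios and at most $2$ in the others, so its expected utility is at most $a+\delta$. A bid that loses ties has the same outcomes as a slightly smaller multiple of it that wins ties, because there are finitely many prices and all are positive. It remains to prove that $v(M)=V$.

\medskip\noindent\emph{Every cover of $M$ costs at least $V$.}
No set $T_\omega$ contains any of the items $z_1,\dots,z_N$, and a winning set $W(b,\omega)$ misses $z_\omega$. So every cover contains two winning sets $W_1=W(b^1,\omega_1)$ and $W_2=W(b^2,\omega_2)$ with $\omega_1\ne\omega_2$.

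These two sets alone do not cover $T_{\omega_1}\cap T_{\omega_2}$. Indeed, by \eqref{eq:typical}, the fraction of this set that lies in $W_1$ is at most
\[
\delta+\frac1{5K}\sum_{k=1}^{5K}\Pr\Bigl[\hat b^1\ge\frac k{5K}\Bigm|T_{\omega_2}\Bigr]\le\delta+\E[\hat b^1\mid T_{\omega_2}]\le\delta+\frac65c<\frac12,
\]
and the same holds for $W_2$. On the other hand, a cover with four or more sets costs at least $2a+2c>V$. So we may assume that there is exactly one more set, and there are three cases.

In these cases $r$ and $r'$ denote the levels of independent uniform labels. Each of them stochastically dominates a variable that is uniform on $[0,1]$ with probability $\frac56$ and equals $\alpha$ otherwise. All numerical estimates use this comparison.

\smallskip\noindent\emph{Case 1: the third set is a winning set.}
We have $\Pr[r\ge\alpha]\ge0.8$. So at least a $0.8^3$ fraction of $\Lambda^N$ has level at least $\alpha$ in all three scenarios, and the payments add up to at least $0.8^3\alpha>0.1$. The cover costs more than $3a+0.1>V$.

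\smallskip
In the other two cases the third set is some $T_{\omega_0}$. As $c>0.4166$, it suffices to show that the payments of $W_1$ and $W_2$ add up to at least $0.0494$. Every $x$ with $x_{\omega_0}$ special lies in $W_1\cup W_2$.

\smallskip\noindent\emph{Case 2: $\omega_0\notin\{\omega_1,\omega_2\}$.}
The three coordinates are independent, so the payments add up to at least
\[
\frac16\E[\min\{r,r'\}]\ge\frac16\Bigl(\frac{25}{36}\cdot\frac13+\frac{10}{36}\Bigl(\alpha-\frac{\alpha^2}2\Bigr)+\frac\alpha{36}\Bigr)>0.0494 .
\]

\smallskip\noindent\emph{Case 3: $\omega_0\in\{\omega_1,\omega_2\}$, say $\omega_0=\omega_1$.}
Condition on $x_{\omega_2}=k'$, and let $\theta=\Pr[\hat b^1\ge\alpha\mid x_{\omega_2}=k']$. By \eqref{eq:typical}, for every label $k$ with $r(k)\le\alpha$, the set $W_1$ contains at least a $\theta-\delta$ fraction of the items with $x_{\omega_1}=k$. For special $k$ it contains at most a $\theta+\delta$ fraction of them, and the rest lie in $W_2$. Since $\E[r\one_{r\le\alpha}]\ge\frac5{12}\alpha^2+\frac16\alpha=0.064$, the conditional contribution to the two payments is at least
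\[
0.064\,(\theta-\delta)+\frac{r(k')}6(1-\theta-\delta)\ge\frac16\min\{0.384,r(k')\}-\delta .
\]
Averaging over $k'$, the payments add up to at least
\[
\frac16\Bigl(\frac56\Bigl(0.384-\frac{0.384^2}2\Bigr)+\frac\alpha6\Bigr)-\delta=0.04976-\delta>0.0494 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $L$ be large and put $H=L(a+3\delta)$. For $i=1,2$, let $B_i$ consist of $L$ copies $M_{i,1},\dots,M_{i,L}$ of the set $M$ from Lemma~\ref{lem:hard}, with all $2L$ copies disjoint. Bidder $i$ has the valuation
\[
v_i(S)=\max\Bigl\{H\,\one_{S\cap B_{3-i}\ne\emptyset},\ \sum_{l=1}^Lv(S\cap M_{i,l})\Bigr\}.
\]
It is monotone and subadditive, since sums and maxima preserve both properties.

Bidder $i$ bids zero on $B_i$. On each copy in $B_{3-i}$ she bids $p^\omega$, with $\omega$ uniform and independent across copies. Her bids add up to at most $La<H$, so they are dominated by $v_i$. She wins $B_{3-i}$ for free and has utility $H$. The welfare is $2H$, while the optimum is at least $2LV$. The ratio is thus at least $V/(a+3\delta)>3.02$.

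We check that this profile is an equilibrium. Let $b$ be any bid dominated by $v_i$. Its restriction to each copy in $B_i$ is dominated by $v$. Let $\Pi$ be its total payment, and let $Z$ be the sum, over these $L$ copies, of the $v$-value won minus the payment. The bidder's utility is at most $\max\{H-\Pi,Z\}$. The terms of $Z$ are independent, lie in $[0,V]$, and have mean at most $a+\delta$ by Lemma~\ref{lem:hard}. By Hoeffding's inequality,
\[
\Pr[Z>H-L\delta]\le\epsilon_L:=\exp(-2L\delta^2/V^2).
\]
If $b$ never wins an item of $B_i$, its utility is at most $H$. Otherwise $\Pi\ge p_{\min}$ with probability at least $1/N$, where $p_{\min}>0$ is the smallest price in Lemma~\ref{lem:hard}. When $Z\le H-L\delta$ the utility is at most $H-\min\{\Pi,L\delta\}$, and it is always at most $LV$. So the expected gain from deviating is at most
\[
LV\epsilon_L-\Bigl(\frac1N-\epsilon_L\Bigr)\min\{p_{\min},L\delta\}.
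\]
This bound does not depend on $b$, and it is negative for large $L$.
\end{proof}

\end{document}
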